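\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\E{\mathbb{E}}
\newcommand\C{\mathbb{C}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Ic{\mathcal{I}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Strict monotonicity and regularization for free convolution powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlyakhtenko and Tao showed that free entropy and free Fisher information are monotone along normalized free convolution powers $X^{(k)}$. We show, in any number of variables and for every real $k>1$, that their deviations from the semicircular values contract by an explicit factor, for both the microstates and the non-microstates entropy. This solves the problem of characterizing equality. We also prove a sharp bound on the free Fisher information of $X^{(k)}$ that needs no regularity of $X$, and show that for large $k$ the tuple $X^{(k)}$ is an invertible analytic image of a semicircular family, and that its two free entropies agree.
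\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free convolution powers of tuples}

Let $X=(X_1,\dots,X_n)$ be a tuple of self-adjoint elements of a tracial von Neumann algebra $(\A,\tau)$, which we enlarge whenever necessary. For real $k\geq1$, take a projection $p$ of trace $1/k$ free from $X$, give $p\A p$ the trace $k\tau$, and set
$$\Pi(a)\coloneqq k^{1/2}pap,\qquad X^{(k)}\coloneqq(\Pi(X_1),\dots,\Pi(X_n)).$$
For a word $w=j_1\cdots j_m$ of length $|w|=m$, write $\kappa_w(X)$ for the free cumulant $\kappa_m(X_{j_1},\dots,X_{j_m})$. Nica and Speicher \cite{ns} proved that
\begin{equation}\label{cum}
\kappa_w(X^{(k)})=k^{1-|w|/2}\kappa_w(X).
\end{equation}
Thus for integer $k$, $X^{(k)}$ has the law of the normalized sum of $k$ free copies of $X$. If $n=1$ and $X$ has law $\mu$, then $X^{(k)}$ has law $k^{-1/2}_*\mu^{\boxplus k}$.

Let $\partial_1,\dots,\partial_n$ be the free difference quotients on $\C\langle x_1,\dots,x_n\rangle$. The \emph{free scores}, or conjugate variables \cite{v5}, are the elements $J_i=J_i(X)$ of $L^2(W^*(X))$ such that
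$$\tau(J_iP(X))=\tau\otimes\tau((\partial_iP)(X))$$
for all polynomials $P$. When they exist, they are self-adjoint and centered, and $\tau(J_iX_j)=\delta_{ij}$. The free Fisher information is $\Phi^*(X)\coloneqq\sum_i\|J_i\|_2^2$, or $+\infty$ if the scores do not exist. We write $\chi$ and $\chi^*$ for Voiculescu's microstates \cite{v2} and non-microstates \cite{v5} free entropies. One has $\chi\leq\chi^*$ by \cite{bcg}, and the inequality can be strict even when both sides are finite \cite{oai,jek}.

Call $X$ \emph{normalized} if $\tau(X_i)=0$ and $\tau(X_iX_j)=\delta_{ij}$. For such $X$ we consider the non-negative quantities
\begin{gather*}
I(X)\coloneqq\Phi^*(X)-n=\sum_i\|J_i-X_i\|_2^2,\\
D^*(X)\coloneqq\frac n2\log2\pi e-\chi^*(X),\qquad D(X)\coloneqq\frac n2\log2\pi e-\chi(X),
\end{gather*}
all of which vanish for a standard semicircular family $S$. We measure the size of $X$ by the operator norm
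$$\lambda=\lambda(X)\coloneqq\|X_1^2+\dots+X_n^2\|\geq n.$$

\subsection{Strict monotonicity}

Shlyakhtenko and Tao \cite[Theorems 1.6 and 2.4]{st} proved that $\Phi^*(X^{(k)})$ is non-increasing and $\chi^*(X^{(k)})$ is non-decreasing in $k$, extending the integer case from \cite{shl}. Jekel \cite[Appendix B]{st} proved the same for $\chi$. See \cite{dy} for another approach to the integer case, and \cite{gss} for analogs for real-rooted polynomials. Our first result makes all three inequalities quantitative.

\begin{theorem}[Strict monotonicity]\label{main}
If $X$ is normalized and $k\geq1$ is real, then
\begin{align}
I(X^{(k)})&\leq\frac{4n\lambda}{4n\lambda+k-1}\,I(X),\label{m1}\\
D^*(X^{(k)})&\leq\frac{20n\lambda}{20n\lambda+k-1}\,D^*(X),\label{m2}\\
D(X^{(k)})&\leq\frac{20n\lambda}{20n\lambda+k-1}\,D(X).\label{m3}
\end{align}
For $k>1+\lambda$ one also has
\begin{equation}\label{m4}
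I(X^{(k)})\leq\frac{\lambda}{k-1}\,I(X).
\end{equation}
\end{theorem}

Classical inequalities of this shape were obtained under a Poincar\'e inequality in \cite{abbn,jb}. For one free variable, the equality case of monotonicity was treated in \cite{schultz} and \cite[Proposition 2.6]{st}. For several variables it was left as an open problem at the end of \cite[\S2]{st}, and we can now answer it.

\begin{corollary}[The equality case]\label{equal}
Let $X$ be any self-adjoint tuple, let $k>1$, and let $\mathcal F$ be one of $\Phi^*,\chi^*,\chi$. Suppose that $\mathcal F(X)$ is finite. Then $\mathcal F(X^{(k)})=\mathcal F(X)$ if and only if $X$ is an affine image of a standard semicircular family.
\end{corollary}

\subsection{Regularization}

Monotonicity gives no information when $\Phi^*(X)=\infty$. To treat this case, let $\lambda_4$ be the maximum of $\sum_j\|X_jg\|_2^2$ over the $L^2$ unit vectors $g$ in the span of $1,X_1,\dots,X_n$. It depends only on moments of order at most four, and $n\leq\lambda_4\leq\lambda$.

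\begin{theorem}[Sharp bound for free Fisher information]\label{sharp}
If $X$ is normalized and $k>1+\lambda_4$, then the free scores of $X^{(k)}$ exist, and
\begin{equation}\label{sb}
\Phi^*(X^{(k)})\leq\frac{n(k-1)^2}{k(k-1-\lambda_4)}.
\end{equation}
For each $n$ there is a tuple attaining equality for all $k>1+\lambda_4$. For each $n$ and each real $\ell\geq n$ there is a normalized tuple with $\lambda_4=\lambda=\ell$ such that $\Phi^*(X^{(k)})=\infty$ and $\chi^*(X^{(k)})=-\infty$ for all $k<1+\ell$.
\end{theorem}

The inequality $\chi^*\geq\frac n2\log(2\pi en/\Phi^*)$ from \cite{v5} turns \eqref{sb} into a lower bound for $\chi^*(X^{(k)})$ in the same optimal range of $k$.

Our last result is a multivariable form of the superconvergence theorem of Bercovici and Voiculescu \cite{bv}. Let $\B_\rho$ be the Banach $*$-algebra of noncommutative power series $f=\sum_wf_wx^w$ with $\|f\|_{\B_\rho}\coloneqq\sum_w|f_w|\rho^{|w|}<\infty$. For tuples we take the maximum of the norms.

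\begin{theorem}[Superconvergence]\label{super}
There is an absolute constant $C$ such that the following holds whenever $X$ is normalized and $k\geq Cn^4\lambda$.
\begin{itemize}
\item[(i)] There are mutually inverse self-adjoint tuples $F,G\in\B_8^n$, within $O(n^2\sqrt{\lambda/k})$ of the identity $x$, such that $G(X^{(k)})$ is a standard semicircular family. In particular $C^*(1,X^{(k)})\cong C^*(1,S)$ and $W^*(X^{(k)})\cong L(\mathbb F_n)$.
\item[(ii)] One has $\chi(X^{(k)})=\chi^*(X^{(k)})>-\infty$.
\item[(iii)] If $m\geq3$ is least such that $\gamma\coloneqq\sum_{|w|=m}|\kappa_w(X)|^2$ is non-zero, then
$$I(X^{(k)})=\frac{\gamma+O_X(k^{-1/2})}{k^{m-2}},\qquad D(X^{(k)})=\frac{\gamma+O_X(k^{-1/2})}{2m\,k^{m-2}}.$$
\end{itemize}
\end{theorem}

Here $X$ itself is not assumed to have any matrix approximations. By Theorem \ref{sharp}, the linear dependence of the threshold on $\lambda$ is optimal. The same is true in Theorem \ref{main}:

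\begin{example}
Let $n=1$ and $X=(b+S)/\sqrt2$, where $b$ is a normalized two-valued variable of large norm $L$, free from $S$. Then $I(X)\leq1$, $\lambda\leq(L+2)^2/2$, and $\kappa_3(X)^2=(L-L^{-1})^2/8$. Theorem \ref{super}(iii) gives $\lim_k kI(X^{(k)})/I(X)\geq(\frac14-o(1))\lambda$ as $L\to\infty$. So the constant in \eqref{m4} cannot be improved by more than a factor of four.
\end{example}

For $n=1$, asymptotic expansions of free entropy and Fisher information in the central limit theorem are due to Chistyakov and G\"otze \cite{cg}. For $n>1$, Fathi and Nelson \cite{fn} obtained the rate $O(k^{-1}\log k)$ for $D^*$ along the integers, for tuples of finite free Fisher information and Stein discrepancy. The closest recent result is \cite[Proposition 3.2]{oai}, also presented in \cite{jek}, which bounds the free Fisher information by a power series in the free cumulants. In view of that estimate, we do not claim as new the order of decay of $I(X^{(k)})$ for large $k$. What is added here is the contraction for every $k>1$, the exact threshold and constant in \eqref{sb}, and the conclusions about $\chi$ and transport. Transport to a semicircular family \cite{gs} and the identity $\chi=\chi^*$ \cite{dab,jek2} were known for suitable free Gibbs laws, and Diez \cite{diez} embeds $W^*(X)$ in a free group factor under a curvature condition. Those results assume regular scores, whereas we have to construct them.

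We have not determined the best constants in Theorem \ref{main}, and we do not know whether $W^*(X^{(k)})\cong L(\mathbb F_n)$ and $\chi(X^{(k)})=\chi^*(X^{(k)})$ for all $k>1+\lambda$.

Section \ref{mono-sec} proves \eqref{m1} and \eqref{m2}, and deduces Corollary \ref{equal} from Theorem \ref{main}. Section \ref{sharp-sec} proves Theorem \ref{sharp} and \eqref{m4}, and Section \ref{super-sec} proves Theorem \ref{super}. The microstates inequality \eqref{m3} is proved in Appendix \ref{micro-sec}.

\section{Proof of strict monotonicity}\label{mono-sec}

Fix $k>1$ and write $q\coloneqq1-p$, $a^\circ\coloneqq a-\tau(a)$ and $\langle a,b\rangle\coloneqq\tau(b^*a)$. We start from \cite[Proposition 2.3]{st}, which gives
\begin{equation}\label{proj}
J_i(X^{(k)})=\E(\Pi(J_i(X))\mid X^{(k)})
\end{equation}
whenever $\Phi^*(X)<\infty$. The plan is to shorten $\Pi(J_i-X_i)$ by subtracting a vector whose conditional expectation vanishes. We state the next two lemmas in enough generality to apply them to random matrices later.

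\begin{lemma}[Norm of the corrected score]\label{norm}
Let $M$ be a von Neumann subalgebra free from $p$, containing a normalized tuple $X$ with $\lambda(X)\leq\Lambda$. Let $H\coloneqq L^2(M)\ominus\C$, and let $J_1,\dots,J_n\in H$ be any self-adjoint vectors with $\tau(J_iX_j)=\delta_{ij}$. Then the map
\begin{equation}\label{Ndef}
\Nc(f)\coloneqq\frac1{\tau(q)}\sum_j\Pi(J_j[q,X_j]f)-(n-1)\Pi(f)
\end{equation}
extends from $M\cap H$ to a bounded operator on $H$. Set $\sigma\coloneqq\sum_j\|J_j\|_2^2$ and
\begin{equation}\label{zeta}
\begin{gathered}
\theta\coloneqq\frac{4n\Lambda}{4n\Lambda+k-1},\qquad f_i\coloneqq\frac n\sigma J_i-X_i,\\
\zeta_i\coloneqq\Pi(J_i-X_i)-(1-\theta)\Nc(f_i).
\end{gathered}
\end{equation}
Then $\sum_i\|\zeta_i\|_{L^2(k\tau)}^2\leq\theta\sum_i\|J_i-X_i\|_2^2$.
\end{lemma}

\begin{proof}
For centered $a,b,c,d\in M$, writing $p=k^{-1}+p^\circ$ and using freeness gives
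\begin{gather*}
\tau(pc^*pa)=k^{-2}\langle a,c\rangle,\qquad\tau(pc^*paq^\circ b)=0,\\
\tau(pd^*q^\circ c^*paq^\circ b)=k^{-3}\tau(q)\langle a,c\rangle\langle b,d\rangle.
\end{gather*}
Thus $\Pi$ is an isometry on $H$, and $W(a\otimes b)\coloneqq\Pi(aq^\circ b)/\tau(q)$ extends to $(k-1)^{-1/2}$ times an isometry on $H\otimes H$, with range orthogonal to $\Pi(H)$.

In \eqref{Ndef}, replace $[q,X_j]$ by $[q^\circ,X_j]$ and split $X_jf$ and $J_jX_j$ into their traces and centered parts. Since $pq^\circ=q^\circ p=-\tau(q)p$, we obtain
$$\Nc(f)=\Pi\Big(f-\sum_j\tau(X_jf)J_j\Big)+W(u_f),$$
where
$$u_f\coloneqq\sum_jJ_j\otimes(X_jf)^\circ-\Big(\sum_jJ_jX_j\Big)^\circ\otimes f.$$
By Cauchy--Schwarz, each of the two terms in $u_f$ has norm at most $(\Lambda\sigma)^{1/2}\|f\|_2$. This proves boundedness.

Direct calculation gives $f_i-\sum_j\tau(X_jf_i)J_j=J_i-X_i$, as well as
$$\sum_i\|J_i-X_i\|_2^2=\sigma-n,\qquad\sum_i\|f_i\|_2^2=\frac n\sigma(\sigma-n).$$
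Hence $\zeta_i=\theta\Pi(J_i-X_i)-(1-\theta)W(u_{f_i})$, and by orthogonality
$$\sum_i\|\zeta_i\|^2\leq\Big(\theta^2+(1-\theta)^2\frac{4n\Lambda}{k-1}\Big)(\sigma-n)=\theta(\sigma-n).$$
\end{proof}

We write $\partial_jf=f_j'\otimes f_j''$, suppressing a finite sum. For a polynomial $f$ in $X$, telescoping gives
\begin{equation}\label{tele}
\sum_j(f_j'X_j\otimes f_j''-f_j'\otimes X_jf_j'')=f\otimes1-1\otimes f.
\end{equation}
This is the identity behind Voiculescu's free Poincar\'e inequality; see \cite{dab0}.

\begin{lemma}[A divergence identity]\label{div}
Let $\partial_j$ be derivations with $\partial_jX_i=\delta_{ij}1\otimes1$ and $\partial_jp=0$. Suppose that $f$ obeys \eqref{tele}, that $h=php$, and that $\partial_jh\in p\A p\otimes p\A p$. Then
$$\sum_j\tau\otimes\tau\big(\partial_j(q[X_j,fh])\big)=\tau(q)\big((n-1)\tau(fh)+\tau(f)\tau(h)\big)+\tau(e(f)h),$$
where $e(f)\coloneqq\sum_j\big(\tau(q^\circ X_jf_j')f_j''-\tau(q^\circ f_j')X_jf_j''\big)$.
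\end{lemma}

\begin{proof}
Apply the Leibniz rule to $qX_jfh-qfhX_j$. The terms where $h$ or the final $X_j$ is differentiated vanish, by traciality and $pq=0$. What remains is
$$n\tau(q)\tau(fh)+\sum_j\big(\tau(qX_jf_j')\tau(f_j''h)-\tau(qf_j')\tau(X_jf_j''h)\big).$$
Substitute $q=\tau(q)+q^\circ$ in the sum and use \eqref{tele}.
\end{proof}

\begin{proof}[Proof of \eqref{m1}]
We may assume that the scores $J_i$ exist. Take $M=W^*(X)$ and $\Lambda=\lambda$. By \eqref{tele}, $\sum_j\tau(J_j[X_j,f])=0$ for all polynomials $f$, so $\sum_j[J_j,X_j]=0$. Consequently
\begin{equation}\label{swap}
\sum_j\tau(J_j[q,X_j]fh)=\sum_j\tau(J_jq[X_j,fh]).
\end{equation}
Let $f$ be a centered polynomial in $X$, and $h\in p\A p$ a polynomial in $X^{(k)}$. As $p$ is free from $X$, the relation defining $J_j$ remains valid for polynomials in $X$ and $p$, with $\partial_jp=0$ \cite[Proposition 3.6]{v5}. Freeness also gives $e(f)=0$. By Lemma \ref{div}, both sides of \eqref{swap} equal $(n-1)\tau(q)\tau(fh)$, which says that $\tau(\Nc(f)h)=0$.

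By density, $\E(\Nc(f)\mid X^{(k)})=0$ for all $f\in H$. So \eqref{proj} gives $J_i(X^{(k)})-X_i^{(k)}=\E(\zeta_i\mid X^{(k)})$, and Lemma \ref{norm} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{m2}]
For $0\leq r\leq1$ put $X[r]\coloneqq rX+\sqrt{1-r^2}S$, with $S$ free from $X$. The substitution $r=(1+t)^{-1/2}$ in the integral defining $\chi^*$ gives
\begin{equation}\label{bruijn}
D^*(X)=\int_0^1I(X[r])\,\frac{dr}r.
\end{equation}
By \eqref{cum}, $X[r]^{(k)}$ and $X^{(k)}[r]$ have the same law. The triangle inequality for column operators gives
\begin{equation}\label{five}
\lambda(X[r])\leq\big(r\sqrt\lambda+2\sqrt{n(1-r^2)}\big)^2\leq\lambda+4n\leq5\lambda.
\end{equation}
Now apply \eqref{m1} to $X[r]$ and integrate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
The affine images of semicircular families are the tuples whose cumulants of order at least three vanish. For these, $X^{(k)}$ has the law of a translate of $X$, so equality holds.

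Suppose that $\Phi^*(X^{(k)})=\Phi^*(X)<\infty$. By \eqref{proj}, this means that $\Pi$ maps the span of the scores into $L^2(W^*(X^{(k)}))$. That property is unchanged by invertible affine transformations of $X$. The covariance is non-degenerate since $\tau(J_iX_j^\circ)=\delta_{ij}$, so we may take $X$ normalized. Then \eqref{m1} forces $J_i=X_i$, and the relation defining the scores becomes the moment recursion of $S$.

If equality holds for $\chi^*$, then its defining integral and the monotonicity of $\Phi^*$ show that equality holds for $\Phi^*$ at $X+\sqrt tS$ for almost every $t>0$. This tuple has finite Fisher information and the same higher cumulants as $X$, so these cumulants vanish.

Finally, suppose that equality holds for $\chi$. Finiteness of $\chi(X)$ makes the covariance non-degenerate, and an invertible affine map changes $\chi(X)$ and $\chi(X^{(k)})$ by the same constant \cite{v2}. So we may take $X$ normalized, and \eqref{m3} gives $D(X)=0$. Hence $D^*(X)=D^*(X^{(k)})=0$, and the previous case applies.
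\end{proof}

\section{The sharp bound}\label{sharp-sec}

For a self-adjoint tuple $U$ and a word $w=j_1\cdots j_m$, define a linear functional $c_w=c_w^U$ on polynomials by setting, for monomials $P$,
$$c_w(P)\coloneqq\sum_{P=Q_0x_{j_1}Q_1\cdots x_{j_m}Q_m}\tau(Q_0(U))\cdots\tau(Q_m(U)).$$
Thus $c_\emptyset(P)=\tau(P(U))$ and $c_i(P)=\tau\otimes\tau((\partial_iP)(U))$. Since $c_w(x^v)=\delta_{wv}$ for $|w|\geq|v|$, there is a unique basis of polynomials $A_w=A^U_w$ with $P=\sum_wc_w(P)A_w$. These are the free Appell polynomials of Anshelevich \cite{ans}. We include a proof of the standard properties that we need. Let $z_1,\dots,z_n$ be noncommuting formal variables, commuting with all coefficients, and let $v^*$ be the reversal of a word $v$.

\begin{lemma}[Appell identities]\label{appell}
With $K_U\coloneqq\sum_{u,v\neq\emptyset}\kappa_{v^*u}(U)z^u\otimes z^v$, one has
\begin{gather}
\tau(U_jP(U))=\sum_u\kappa_{ju}(U)c_u(P),\label{a1}\\
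x_jA_v=A_{jv}+\sum_{v=uw}\kappa_{ju}(U)A_w,\label{a2}\\
\sum_{u,v}\langle A_u(U),A_v(U)\rangle z^u\otimes z^v=(1-K_U)^{-1}.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{a1}, sort the noncrossing partitions in the moment-cumulant formula by the block of the first letter. Next, split the sum defining $c_w(x_jP)$ according to whether $Q_0$ is empty, and apply \eqref{a1} to $Q_0$ when it is not. The empty case contributes $c_{w'}(P)$ if $w=jw'$, and zero if $w$ does not begin with $j$. The other case contributes $\sum_u\kappa_{ju}c_{uw}(P)$. Taking $P=A_v$ gives \eqref{a2}.

For monomials $P,Q$, sort the noncrossing partitions of $Q^*P$ by the blocks that meet both $Q^*$ and $P$. These blocks are nested, and each gap that they leave in $P$ or in $Q^*$ carries an arbitrary noncrossing partition. Hence
$$\langle P(U),Q(U)\rangle=\sum_{m\geq0}\ \sum_{u_l,v_l\neq\emptyset}c_{u_1\cdots u_m}(P)\overline{c_{v_1\cdots v_m}(Q)}\prod_{l=1}^m\kappa_{v_l^*u_l}(U).$$
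This extends sesquilinearly to all polynomials and gives \eqref{a3}.
\end{proof}

Now let $X$ be normalized, $H\coloneqq L^2(W^*(X))\ominus\C$, and
$$\psi\coloneqq\sum_{w\neq\emptyset}A^X_w(X)z^w,$$
a formal series with coefficients in $H$. Put $U\coloneqq k^{1/2}X^{(k)}$, so that $\kappa_w(U)=k\kappa_w(X)$. For a polynomial $P$, let $L_P$ send a formal series $\sum a_wz^w$ to the finite sum $\sum c^U_w(P)a_w$, and set $P_m\coloneqq L_P(\psi^{\otimes m})\in H^{\otimes m}$.

\begin{lemma}[Norms of polynomials]\label{fock}
One has
$$\|P(U)\|_2^2=|c_\emptyset^U(P)|^2+k\sum_{m\geq1}(k-1)^{m-1}\|P_m\|^2.$$
\end{lemma}

\begin{proof}
Let $\widetilde K\coloneqq(1-K_X)^{-1}-1$. By \eqref{a3}, the coefficient of $z^u\otimes z^v$ in $\widetilde K^m$ is the inner product of the coefficients of $z^u$ and $z^v$ in $\psi^{\otimes m}$. Apply \eqref{a3} to $U$, using
$$(1-kK_X)^{-1}=1+k\sum_{m\geq1}(k-1)^{m-1}\widetilde K^m.$$
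\end{proof}

Since $c_i^U(P)=L_P(z_i)$, we can bound the scores by recovering $z_i$ from $\psi$. This can be done explicitly. Put $X_0\coloneqq1$, and for $f\in H$ set $v_0(f)\coloneqq0$, $v_1(f)\coloneqq f$, and
$$v_m(f)\coloneqq\sum_{a_1,\dots,a_{m-1}=0}^nX_{a_1}^\circ\otimes(X_{a_1}X_{a_2})^\circ\otimes\dots\otimes(X_{a_{m-1}}f)^\circ\in H^{\otimes m}.$$

\begin{proposition}[Inversion formula]
For self-adjoint $f\in H$,
\begin{equation}\label{inv}
\sum_{j=1}^n\tau(fX_j)z_j=\sum_{m\geq1}(-1)^{m-1}\langle\psi^{\otimes m},v_m(f)\rangle.
\end{equation}
\end{proposition}

\begin{proof}
Write $R(g)\coloneqq\tau(g\psi)$. By \eqref{a1}, $R(X_j)=\sum_u\kappa_{ju}(X)z^u$, so \eqref{a2} reads
$$\psi=\sum_{j=1}^nz_j(X_j-R(X_j))(1+\psi).$$
Multiply by $f$ and take traces. With $y_0\coloneqq1+\sum_jz_jR(X_j)$ and $y_j\coloneqq-z_j$, the result is
\begin{equation}\label{star}
\sum_{a=0}^ny_aR(fX_a)=\sum_{j=1}^n\tau(fX_j)z_j.
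\end{equation}
Let $\mathbf R$ be the matrix with entries $\mathbf R_{ab}\coloneqq R(X_bX_a)=\langle\psi,(X_aX_b)^\circ\rangle$ for $0\leq a,b\leq n$. Taking $f=X_i$ in \eqref{star} gives $(y\mathbf R)_i=-y_i$, while $(y\mathbf R)_0=1-y_0$ by definition. Thus $y(1+\mathbf R)=(1,0,\dots,0)$, and $y_a=\sum_{m\geq0}(-1)^m(\mathbf R^m)_{0a}$. Substituting this into \eqref{star} gives \eqref{inv}.
\end{proof}

To estimate $v_m(f)$, let $V$ be the span of the orthonormal system $X_0,\dots,X_n$, and define $Tg\coloneqq\sum_{a=0}^nX_a\otimes(X_ag)^\circ\in V\otimes H$ for $g\in L^2(W^*(X))$. Then
\begin{equation}\label{Tnorm}
\|Tg\|^2=\sum_{a=0}^n\big(\|X_ag\|_2^2-|\tau(X_ag)|^2\big)=\sum_{j=1}^n\|X_jg\|_2^2+\operatorname{dist}(g,V)^2.
\end{equation}
In particular $\|T|_V\|^2=\lambda_4$. Applying $T$ repeatedly to the first tensor factor gives $T^{m-1}f=v_m(f)+1\otimes v_{m-1}(f)$, and so
\begin{equation}\label{vnorm}
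\|v_m(f)\|^2+\|v_{m-1}(f)\|^2=\|T^{m-1}f\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $t\coloneqq1/(k-1)$. By \eqref{vnorm},
\begin{equation}\label{geom}
\sum_{m\geq1}t^{m-1}\|v_m(X_i)\|^2\leq\frac1{(1+t)(1-t\lambda_4)}=\frac{(k-1)^2}{k(k-1-\lambda_4)}.
\end{equation}
Applying $L_P$ to \eqref{inv} gives $c_i^U(P)=\sum_m(-1)^{m-1}\langle P_m,v_m(X_i)\rangle$. By Cauchy--Schwarz and Lemma \ref{fock},
\begin{equation}\label{cs}
|c_i^U(P)|^2\leq\frac1k\|P(U)\|_2^2\sum_{m\geq1}t^{m-1}\|v_m(X_i)\|^2.
\end{equation}
So $J_i(U)$ exists by the Riesz representation theorem. As $J_i(X^{(k)})=k^{1/2}J_i(U)$, we obtain \eqref{sb}.

For the examples, let $1,X_1,\dots,X_n$ be a real orthonormal basis for the functions on a probability space with $n+1$ points. Denote the minimal projections by $e_a$ and their traces by $\omega_a>0$. Then $1+\sum_jX_j^2=\sum_ae_a/\omega_a$, so $\lambda_4=\lambda=\max_a\omega_a^{-1}-1$.

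If the $\omega_a$ are equal, then $\sum_jX_j^2=n$, so \eqref{geom} is an equality. Also $X_1,\dots,X_n$ is a basis of $H$. If $P$ has degree $d$, then $P_m=0$ for $m>d$, and the coordinates of $P_d$ are the top coefficients of $P$. Hence $(c^U_\emptyset(P),P_1,P_2,\dots)$ ranges over all finitely supported sequences. The constant in \eqref{cs} is therefore optimal, and equality holds in \eqref{sb}.

For the last claim, take $\omega_0=1/(1+\ell)$ and the other weights equal. If $k<1+\ell$, then $\tau(p\wedge(1-e_0))\geq1/k-\omega_0>0$. So $\Pi(e_0)$ has a kernel in $p\A p$, and a non-trivial linear combination of the $X_i^{(k)}$ has an atom. Orthogonal invariance and subadditivity of $\chi^*$ \cite{v5} give $\chi^*(X^{(k)})=-\infty$, and hence $\Phi^*(X^{(k)})=\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{m4}]
Assume that $I(X)<\infty$, and put $f\coloneqq J_i(X)-X_i$ and $\theta\coloneqq t\lambda<1$. Then $f\perp V$, so \eqref{Tnorm} gives $\|T^{m-1}f\|^2\leq(1+\lambda)\lambda^{m-2}\|f\|_2^2$ for $m\geq2$. By \eqref{vnorm}, the sum $\Sigma\coloneqq\sum_{m\geq2}t^{m-1}\|v_m(f)\|^2$ obeys
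$$(1+t)\Sigma+t\|f\|_2^2\leq\frac{t(1+\lambda)}{1-\theta}\|f\|_2^2,\qquad\text{that is,}\qquad\Sigma\leq\frac\theta{1-\theta}\|f\|_2^2.$$
We have $R(J_i(X))=z_i$, because $c_i^X(A_w^X)=\delta_{w,i}$. Together with \eqref{a1} and \eqref{inv}, this gives
\begin{align*}
\langle P(U),J_i(U)-U_i/k\rangle&=L_P(z_i-R(X_i))=\langle P_1,f\rangle\\
&=\theta\langle P_1,f\rangle+(1-\theta)\sum_{m\geq2}(-1)^m\langle P_m,v_m(f)\rangle.
\end{align*}
Cauchy--Schwarz and Lemma \ref{fock} now yield
$$\|J_i(X^{(k)})-X_i^{(k)}\|_2^2\leq\theta^2\|f\|_2^2+(1-\theta)^2\Sigma\leq\theta\|f\|_2^2,$$
and we sum over $i$.
\end{proof}

\section{Superconvergence}\label{super-sec}

Let $Y\coloneqq X^{(k)}$, and write $\tau$ also for the trace on the algebra containing $Y$. The moments of $X$ of order $m\geq2$ are bounded by $\lambda^{(m-2)/2}$, and those of order one vanish. There are at most $4^m$ noncrossing partitions of $m$ points, and their M\"obius function is bounded by $4^m$. Hence $|\kappa_w(X)|\leq16^{|w|}\lambda^{(|w|-2)/2}$, and by \eqref{cum}
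\begin{equation}\label{small}
|\kappa_w(Y[r])|\leq r^{|w|}\eps^{|w|-2}\quad\text{for }|w|\geq3,\qquad\eps\coloneqq16^3\sqrt{\lambda/k}.
\end{equation}
By taking $C$ large we make $n^2\eps$ as small as we wish. The moment-cumulant formula then gives $\|Y[r]_i\|\leq4$. Write $\tau_r(f)\coloneqq\tau(f(Y[r]))$.

The expansion of a tuple in its higher order conjugate variables, with free cumulants as coefficients, appears in \cite{oai,jek}. We treat that expansion as a fixed point equation in an algebra of power series.

\begin{proposition}[Analytic scores]\label{analytic}
There is a continuous map $r\mapsto\xi^r$ from $[0,1]$ to $\B_{10}^n$ such that $J_i(Y[r])=\xi_i^r(Y[r])$ and $\|\xi^r-x\|_{\B_{10}}=O(n^2\eps r^3)$.
\end{proposition}

\begin{proof}
All norms in this proof refer to $\B_{10}$ or its dual. The operators
$$d_j\coloneqq(\tau_r\otimes\id)\partial_j,\qquad d_j'\coloneqq(\id\otimes\tau_r)\partial_j$$
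have norm at most $\sum_{l\geq0}4^l10^{-l-1}<1$, and are norm continuous in $r$ by dominated convergence. The functionals $c_w=c_w^{Y[r]}$ obey $c_{wj}=c_w\circ d_j'$, so $\|c_w\|\leq1$.

For $\xi$ in the ball $\|\xi-x\|\leq1$, define $\xi_\emptyset\coloneqq1$ and $\xi_{wj}\coloneqq\xi_j\xi_w-d_j\xi_w$. By induction, $\|\xi_w\|\leq12^{|w|}$, and $\xi\mapsto\xi_w$ has Lipschitz constant at most $|w|12^{|w|}$. By \eqref{small},
\begin{equation}\label{sum}
\sum_{|w|\geq2}|\kappa_{iw}(Y[r])|\,|w|\,12^{|w|}=O(n^2\eps r^3).
\end{equation}
The contraction mapping theorem therefore gives a solution $\xi=\xi^r$ of
\begin{equation}\label{fix}
\xi_i=x_i-\sum_{|w|\geq2}\kappa_{iw}(Y[r])\xi_w
\end{equation}
with the stated bound, depending continuously on $r$.

To identify it, consider the bounded functionals $\Delta_w(P)\coloneqq\tau_r(\xi_wP)-c_w(P)$, and let $\delta\coloneqq\max_j\|\Delta_j\|$. The Leibniz rule gives $c_j(fP)=\tau_r((d_jf)P)+\tau_r(fd_j'P)$, and hence
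$$\Delta_{wj}(P)=\Delta_w(d_j'P)+\Delta_j(\xi_wP).$$
Thus $\|\Delta_w\|\leq12^{|w|}\delta$. Comparing \eqref{fix} with \eqref{a1}, which extends to $\B_{10}$ by continuity, we find
$$\Delta_i=-\sum_{|w|\geq2}\kappa_{iw}(Y[r])\Delta_w.$$
By \eqref{sum} this implies $\delta\leq\delta/2$. So all the $\Delta_w$ vanish, and $\Delta_i=0$ is the relation defining the score.
\end{proof}

We now transport along the Ornstein--Uhlenbeck semigroup, a method which in the classical setting goes back to Otto and Villani \cite{ov}.

\begin{proof}[Proof of Theorem \ref{super}]
Put $b^0\coloneqq0$ and $b^r_i\coloneqq r^{-1}\big(x_i-\frac12(\xi_i^r+(\xi_i^r)^*)\big)$. These self-adjoint series are continuous in $r$ and have norm $O(n^2\eps)\leq\frac12$ in $\B_{10}$. Let $b\cdot\nabla$ denote the derivation that sends $x_i$ to $b_i$. For $0<r<1$ we have
$$\frac d{dr}Y[r]=\frac1r\Big(Y[r]-\frac S{\sqrt{1-r^2}}\Big),\qquad J_i(Y[r])=\frac{\E(S_i\mid Y[r])}{\sqrt{1-r^2}},$$
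the latter by \cite[Corollary 3.9]{v5}. Since the scores are self-adjoint, it follows that
\begin{equation}\label{evol}
\frac d{dr}\tau_r(g)=\tau_r(b^r\cdot\nabla g)
\end{equation}
for polynomials $g$, and then for $g\in\B_8$ by termwise differentiation.

The substitution $\phi\mapsto b^r\circ\phi$ is uniformly Lipschitz on the ball of radius $9$ in $\B_8^n$. So the equation
$$\partial_r\phi_{s,r}=b^r\circ\phi_{s,r},\qquad\phi_{s,s}=x$$
has a self-adjoint solution for all $s,r\in[0,1]$, with $\|\phi_{s,r}-x\|_{\B_8}=O(n^2\eps)\leq\frac12$. By uniqueness, $\phi_{u,r}\circ\phi_{s,u}=\phi_{s,r}$ in $\B_7^n$.

Fix $r$ and a polynomial $P$, and put $g_s\coloneqq P\circ\phi_{s,r}\in\B_8$. In $\B_7$ we have
$$g_{s+h}=g_s\circ\phi_{s+h,s}=g_s-h\,b^s\cdot\nabla g_s+o(h).$$
By \eqref{evol}, the continuous function $s\mapsto\tau_s(g_s)$ has derivative zero on $(0,1)$. Thus $\phi_{s,r}(Y[s])$ has the law of $Y[r]$. Taking $F\coloneqq\phi_{0,1}$ and $G\coloneqq\phi_{1,0}$ proves (i).

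For (ii) we use Voiculescu's change of variables formula \cite[Proposition 3.5]{v2}. Suppose that a self-adjoint tuple $\phi$ of power series converges absolutely at a radius $\rho>\max_i\|U_i\|$, and has an inverse converging absolutely at a radius larger than $\|\phi\|_{\B_\rho}$. Then
$$\chi(\phi(U))=\chi(U)+(\Tr\otimes\tau\otimes\tau^{\mathrm{op}})\log\big|\big((\partial_j\phi_i)(U)\big)_{i,j}\big|.$$
This applies to $\phi_{s,r}$ and $U=Y[s]$ with $\rho=5$. The Jacobian is close to the identity, so taking $s=0$ shows that $\chi(Y[r])$ is finite and continuous in $r$. Since $\phi_{r,r+h}=x+hb^r+o(h)$ in $\B_8^n$, it also gives
$$\frac d{dr}\chi(Y[r])=\operatorname{Re}\sum_i\tau_r\otimes\tau_r(\partial_ib_i^r)=\sum_i\tau_r(\xi_i^rb_i^r)=-\frac{I(Y[r])}r.$$
Integrating and comparing with \eqref{bruijn} gives $D(Y)=D^*(Y)<\infty$.

For (iii), all estimates are uniform in $r$. If $|v|=m-1$, then $(\xi_v)^*$ is within $O_X(k^{-1/2})$ in $\B_{10}$ of its value at $\xi=x$, which is $x^v$ plus terms of lower degree. As $\Delta_w=0$, we have for $|w|=|v|=m-1$
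$$\langle\xi_w(Y[r]),\xi_v(Y[r])\rangle=c_w((\xi_v)^*)=\delta_{wv}+O_X(k^{-1/2}).$$
In the sum in \eqref{fix}, the terms with $|w|<m-1$ vanish, and those with $|w|\geq m$ total $O_X(r^{m+1}k^{(1-m)/2})$. By \eqref{cum}, it follows that
$$I(Y[r])=r^{2m}k^{2-m}\big(\gamma+O_X(k^{-1/2})\big).$$
Setting $r=1$ gives the first formula. The second follows from \eqref{bruijn} and (ii).
\end{proof}

\appendix

\section{The microstates inequality}\label{micro-sec}

We prove \eqref{m3} by running the argument of Section \ref{mono-sec} on matrix models. Assume that $k>1$ and $\chi(X)>-\infty$, and put $\theta\coloneqq20n\lambda/(20n\lambda+k-1)$.

We use the normalizations of \cite[Appendix B]{st}. Tuples of Hermitian $N\times N$ matrices carry the norm $\|B\|_2^2=\sum_i\tr(B_i^2)$, where $\tr$ is the normalized trace. A random tuple with density $\varrho$ has normalized entropy $h^{(N)}=-N^{-2}\int\varrho\log\varrho+n\log N$ and normalized score $J=-N^{-2}\nabla\log\varrho$. Its entropy and Fisher information relative to a GUE tuple are
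$$\Hc(B)\coloneqq\frac n2\log2\pi+\frac12\E\|B\|_2^2-h^{(N)}(B)\geq0,\qquad\Ic(B)\coloneqq\E\|J-B\|_2^2.$$

By \cite[Proposition B.7]{st}, $\chi$ is the supremum of $\limsup h^{(N)}$ over matrix models that converge in law in probability, have asymptotically bounded operator norm, and obey a tail bound $\mathbb P(\|B\|_2\geq C'+\delta)\leq e^{-cN^2\delta^2}$. The supremum is attained by unitarily invariant models with uniformly bounded operator norm. Choose such models $B$ for $X$, so that $\Hc(B)\to D(X)$ along a sequence $N\to\infty$. Let $Z$ be an independent GUE tuple, and put $B[r]\coloneqq rB+\sqrt{1-r^2}Z$.

Now let $p$ be the coordinate projection of rank $\lceil N/k\rceil$, and define $q$ and $\Pi$ as before, with $1/\tr(p)$ in place of $k$. Fix $0<a<b<1$. Implied constants below are independent of $N$ and of $r\in[a,b]$.

\begin{lemma}[Approximate contraction]\label{matrix}
As $N\to\infty$,
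$$\int_a^b\Ic(\Pi B[r])\,\frac{dr}r\leq\theta\int_a^b\Ic(B[r])\,\frac{dr}r+o(1).$$
\end{lemma}

\begin{proof}
Write $Y\coloneqq B[r]$, which converges in law to $X[r]$ in probability. All moments of the operator norm $\|Y\|$ are bounded. The score of $Y$ is the smooth, unitarily equivariant function
\begin{equation}\label{mscore}
J=\frac{\E(Z\mid Y)}{\sqrt{1-r^2}}=\frac{Y-r\E(B\mid Y)}{1-r^2}.
\end{equation}
Hence $\|J\|=O(1+\|Y\|)$, while $\tr(J_i)\to0$ and $\tr(J_iY_j)\to\delta_{ij}$ in $L^2$. Put
$$f_i\coloneqq\frac{nJ_i}{\max(n,\|J\|_2^2)}-Y_i,$$
and define $\Nc(f_i)$ and $\zeta_i$ as in \eqref{Ndef} and \eqref{zeta}, with $Y,\tr$ in place of $X,\tau$. By unitary invariance, the expected norms below are unchanged if we conjugate $p$ by an independent Haar unitary. Write $\E_p$ for the average over this unitary.

We first claim that
\begin{equation}\label{zb}
\E\|\zeta\|_2^2\leq\theta\,\Ic(Y)+o(1),
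\end{equation}
where the error is bounded and tends to zero for each $r$. Consider any deterministic sequence of pairs $(Y,J)$, bounded in operator norm, with $Y\to X[r]$ in law, $\tr(J_i)\to0$, and $\tr(J_iY_j)\to\delta_{ij}$. Every subsequence has a further subsequence along which the joint law converges, and the rotated $p$ is asymptotically free from the pair. Lemma \ref{norm} applies to the limit with $\Lambda=5\lambda$, by \eqref{five}. So the positive part of $\E_p\|\zeta\|_2^2-\theta\|J-Y\|_2^2$ tends to zero along every such sequence. For our random pairs it therefore tends to zero in probability. It is bounded by a polynomial in $\|Y\|$, and \eqref{zb} follows.

Next we show that $\E(\Nc(f_i)\mid\Pi Y)$ is small. The complexified derivative of a matrix-valued function $g$ with respect to $Y_j$ has the form $E\mapsto\sum g'Eg''$ for a unique tensor $\partial_jg=\sum g'\otimes g''\in M_N(\C)\otimes M_N(\C)$. The maps $\partial_j$ are derivations, and integration by parts reads
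$$\E\tr(J_jg)=\E\tr\otimes\tr(\partial_jg).$$
This is valid for locally Lipschitz $g$ such that $g$ and its derivative grow polynomially. Differentiating the equivariance of $f_i$ gives \eqref{tele} almost everywhere. Invariance of the density gives $\sum_j[J_j,Y_j]=0$, and hence \eqref{swap}. Apply Lemma \ref{div} with $h$ a smooth compactly supported function of $\Pi Y$ with values in $pM_N(\C)p$. We obtain
\begin{equation}\label{err}
\E(\Nc(f_i)\mid\Pi Y)=\E\Big(\Pi\Big(\tr(f_i)+\frac{e(f_i)}{\tr(q)}\Big)\Bigm|\Pi Y\Big).
\end{equation}

We already know that $\tr(f_i)\to0$ in $L^2$. For the other term, note that $e(f_i)=(\tr\otimes\id)((q^\circ\otimes1)\Theta_i)$, where $\Theta_i\coloneqq\sum_j(Y_j\otimes1-1\otimes Y_j)\partial_jf_i$. Schur orthogonality gives $\E_p|\tr(q^\circ E)|^2\leq\|E\|_2^2/(N^2-1)$ for every matrix $E$. Expanding the second factor of $\Theta_i$ in an orthonormal basis, we deduce
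$$\E_p\|e(f_i)\|_2^2\leq\frac{\|\Theta_i\|_2^2}{N^2-1}=O(\|Y\|^2\eta^2),\qquad\eta\coloneqq N^{-2}\|\nabla f\|_{\mathrm{HS}}.$$
Here we used $\sum_{i,j}\|\partial_jf_i\|_2^2=N^{-2}\|\nabla f\|_{\mathrm{HS}}^2$.

The map $J\mapsto nJ/\max(n,\|J\|_2^2)$ is $1$-Lipschitz, so $\eta\leq N^{-2}\|\nabla J\|_{\mathrm{HS}}+\sqrt n/N$. We have $\nabla\E(B\mid Y)=\frac{rN^2}{1-r^2}\operatorname{Cov}(B\mid Y)$, and this covariance has bounded trace. So \eqref{mscore} gives $\eta=O(1)$; in particular $f$ is Lipschitz, as was needed above. Moreover, the score $J^t$ of $B+\sqrt tZ$ obeys $\E\|J^t\|_2^2\leq n/t$ and the classical dissipation identity
$$\frac d{dt}\E\|J^t\|_2^2=-N^{-2}\E\|\nabla J^t\|_{\mathrm{HS}}^2.$$
Integrating and rescaling gives $\int_a^b\E\eta^2\,dr=O(N^{-2})$. Since $\eta$ is bounded, Cauchy--Schwarz gives $\E\|Y\|^2\eta^2=O((\E\eta^2)^{1/2})$. Hence the expected squared norm of \eqref{err}, integrated over $[a,b]$, tends to zero.

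Finally, the normalized score of $\Pi Y$ is $\E(\Pi J\mid\Pi Y)$ by \cite[Lemma B.11]{st}. Thus
$$\Ic(\Pi Y)=\sum_i\E\big\|\E\big(\zeta_i+(1-\theta)\Nc(f_i)\mid\Pi Y\big)\big\|_2^2,$$
and the lemma follows from \eqref{zb}, since $\Ic(Y)=O(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{m3}]
The de Bruijn identity gives $\Hc(B[b])-\Hc(B[a])=\int_a^b\Ic(B[r])\frac{dr}r$. The same holds for $\Pi B$, because $\Pi Z$ is a GUE tuple. As $\Hc(B[a])\geq0$ and $\Hc(B[b])\leq\Hc(B)$, Lemma \ref{matrix} gives
$$\Hc(\Pi B[b])\leq\Hc(\Pi B[a])+\theta D(X)+o(1).$$
By asymptotic freeness and Gaussian concentration, $\Pi B[r]$ is a model for $X[r]^{(k)}$ of the kind allowed in \cite[Proposition B.7]{st}, and $\E\|\Pi B[r]\|_2^2\to n$. Adding an independent variable does not decrease entropy, so $\Hc(\Pi B[a])\leq-\frac n2\log(1-a^2)+o(1)$. We conclude that
$$D(X[b]^{(k)})\leq-\frac n2\log(1-a^2)+\theta D(X).$$
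Let $a\to0$ and then $b\to1$, using the upper semicontinuity of $\chi$ under bounded convergence in law \cite[Proposition 2.6]{v2}.
\end{proof}

\end{document}
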